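\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ptop}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{\mathbf{E}}

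\title{Beyond the Pigeonhole Bound\\ for the Vertices of the Integer Hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex of the integer hull of $\{x\ge 0\mid Ax=b\}$ has few non-zero
components. For a knapsack constraint with coefficients at most $\Delta$, the
best known bound on their number is $\log\Delta+\frac12\log\log\Delta+O(1)$. It
rests on the fact that the coefficients in the support have distinct subset sums.
We prove the bound $\log\Delta+(\frac16+o(1))\log\log\Delta$, which is smaller
than anything that distinctness of subset sums can give. For every fixed number
$m$ of constraints, we lower the coefficient of the $\log\log$ term from
$\frac m2$ to $\frac m2-\frac{m}{2m+1}$. We also raise the lower bound to
$m\log(\sqrt m\Delta)-m$, which determines the leading term for all $m$ and
$\Delta$. Our main tool replaces the hypercube of the pigeonhole argument by a
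much better concentrated point set that carries a matrix of low rank. We obtain it
from homogeneous vector bundles on projective space.
\end{abstract}

\section{Introduction}
The subject of this paper is the integer program
\begin{equation}\label{eq:IP}
  \min c^\top x;\qquad Ax=b;\qquad x\in\ZZ_{\ge0}^n,
\end{equation}
where $A\in\ZZ^{m\times n}$ has rank $m$ and $b\in\ZZ^m$. The convex hull
$\Ptop_I$ of its feasible solutions is the \emph{integer hull} of
$\Ptop=\{x\in\RR^n_{\ge0}\mid Ax=b\}$. Whenever \eqref{eq:IP} has an optimal
solution, some vertex of $\Ptop_I$ is optimal. We ask how large the number $s$ of
non-zero components of such a vertex can be. Write $\Delta$ for the largest
absolute value of an entry of $A$ and $D$ for the largest absolute value of an
$m\times m$ minor. Hadamard's inequality gives $D\le(\sqrt m\Delta)^m$.

Eisenbrand and Shmonin~\cite{ES} showed by a pigeonhole argument that a feasible
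program has a solution with at most $2m\log(4m\Delta)$ non-zero components. Using
Siegel's lemma, Aliev et al.~\cite{ADOO,ADEOW} obtained
$s\le m+\log\sqrt{\det AA^\top}$. Berndt, Jansen and Klein~\cite{BJK} combined the
pigeonhole argument with concentration of measure and proved
$s\le m\log(O(\sqrt s\Delta))$. They also constructed vertices with
$s=m\log\Delta+m$. Later work gave bounds in terms of $D$~\cite{LPSX,GSMP}, in
terms of the $\ell_1$-norms of the columns~\cite{BBJMS}, and for the product of
the components increased by one~\cite{AAJO}. For fixed $m$, the best worst-case
estimate that these results provide is
\begin{equation}\label{eq:old}
  s\le \log D+\frac m2\log\log D+O_m(1),
\end{equation}
see~\cite{GSMP}. In terms of $\Delta$, this is
$m\log\Delta+\frac m2\log\log\Delta+O_m(1)$, as in~\cite{BJK}.

The second term has a common source. For a vertex with entries in $\{0,1\}$, all
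of these proofs use only that the columns in its support have distinct subset
sums. For $m=1$, inequality \eqref{eq:old} is then the Erd\H{o}s--Moser bound for
sets with distinct subset sums. That bound has only been improved in the additive
constant, see Dubroff, Fox and Xu~\cite{DFX}. Erd\H{o}s conjectured that its
second term is unnecessary, but this was disproved in 2026 by the AI system GPT-6
Astra~\cite{AB}. As reported in~\cite{Costa}, there are even sets of $s$ positive
integers with distinct subset sums and largest element $O(2^s/s^{1/3})$. Hence no
argument that relies on distinct subset sums alone can get below
$\log\Delta+\frac13\log\log\Delta-O(1)$.

\paragraph*{Our Results}
We use a stronger property of vertices and improve \eqref{eq:old} for every fixed
$m$. With $\gamma_m=\frac m2-\frac m{2m+1}$, every vertex of $\Ptop_I$ satisfies
\begin{equation}\label{eq:new}
  s\le\log D+\gamma_m\log\log D+O_m(\log\log\log D).
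\end{equation}
In detail, we show the following.
\begin{itemize}
\item For the knapsack polytope, $2^s\le100\,\Delta\, s^{1/6}(2+\ln s)$
  (Theorem~\ref{thm:knapsack}), where the earlier bounds have $s^{1/2}$. Thus
  $s\le\log\Delta+(\frac16+o(1))\log\log\Delta$, which is below the barrier just
  described.
\item For general $m$, we have $2^s\le 2^{O(m^2)}D\,s^{\gamma_m}(2+\ln s)^m$
  (Theorem~\ref{thm:general}). This gives \eqref{eq:new} and the corresponding
  bound in terms of $\Delta$.
\item If the items in the support of a knapsack vertex are positive and differ by
  a factor of at most $1+O(1/s)$, then $s\le\log\Delta+O(1)$
  (Proposition~\ref{prop:equal}).
\item For all $m$ and $\Delta$, there are vertices with
  $s\ge m\log(\sqrt m\Delta)-m$ (Theorem~\ref{thm:lower}). With the known upper
  bounds, the largest possible support is therefore
  $(1+o(1))\,m\log(\sqrt m\Delta)$ as $m\Delta\to\infty$.
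\end{itemize}
We expect that the true bound is $\log D+O(m)$, which would match
Theorem~\ref{thm:lower} up to $O(m)$. We do not prove this, even for $m=1$. Our
proof splits the support into groups of nearly equal columns, and the remaining
$\log\log$ term is the price for the number of groups. Note also that our upper
bound improves on the earlier ones only if $D$ is large compared with $m$.

Several ingredients come from other areas. Bounding an acyclic set by the rank of
a matrix with a prescribed zero pattern is the minrank method of
Haemers~\cite{Haemers} and Bar-Yossef et al.~\cite{BBJK}. Our matrices are Young
flattenings in the sense of Landsberg and Ottaviani~\cite{LO}. The closest use of
them that we know is Oeding's work on the border rank of monomials~\cite{Oeding},
and Proposition~\ref{prop:equal} corresponds to the case of a monomial with equal
exponents. The vector bundles are the Ulrich bundles of Eisenbud, Schreyer and
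Weyman~\cite{ESW}. What we add is the link to the integer hull, a rank estimate
that tolerates unequal columns while losing almost nothing, and the grouping
argument.

\section{Preliminaries}
We write $\log$ for the binary and $\ln$ for the natural logarithm. The $i$-th
entry of a vector $x$ is $x[i]$, its support is $\supp(x)=\{i\mid x[i]\ne0\}$, and
$\one$ is the all-ones vector. Inequalities between vectors hold entrywise. The
columns of $A$ are $A_1,\dots,A_n$, and $A[S]$ consists of the columns with index
in $S$. The standard deviation of a random variable is denoted by $\sd$. We do not
require $\Ptop$ to be bounded, and we only consider vertices $v\ne0$.

The pigeonhole argument excludes kernel vectors with entries in $\{-1,0,1\}$. The
next lemma also says something about kernel vectors with large positive entries.

\begin{lemma}\label{lem:order}
Let $v$ be a vertex of $\Ptop_I$ and $S=\supp(v)$. There is $c\in\RR^S$ such that
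$c^\top x>0$ for every non-zero $x\in\ZZ^S$ with $A[S]x=0$ and $x\ge-\one$. In
particular, $A[S]$ has no zero column.
\end{lemma}
\begin{proof}
The set $\Ptop_I$ is a polyhedron~\cite{Schrijver}, so $v$ is the unique minimizer
of some linear function on it. For $x$ as in the statement, padded with zeros,
$v+x$ is another point of $\Ptop_I$. If a column $A_i$ with $i\in S$ were zero,
then both $x=e_i$ and $x=-e_i$ would be admissible.
\end{proof}

The following object is designed to exploit this.

\begin{definition}\label{def:template}
A \emph{template} on a finite set $S$ consists of points
$z_1,\dots,z_\nu\in\RR^S$, with repetitions allowed, and a complex $\nu\times\nu$
matrix $\Gamma$ with ones on the diagonal such that
\[
  \alpha\ne\beta\ \text{ and }\ \Gamma_{\alpha\beta}\ne0
  \quad\Longrightarrow\quad
  z_\alpha-z_\beta\in\ZZ^S\setminus\{0\}\ \text{ and }\ z_\alpha-z_\beta\ge-\one .
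\]
Its \emph{yield} is $\nu/\rank\Gamma$. Its \emph{random point} is $z=z_\alpha$ for
a uniformly chosen index $\alpha$.
\end{definition}

The hypercube $\{0,1\}^S$ with the all-ones matrix is a template of yield
$2^{|S|}$. For this template, the next lemma is the pigeonhole principle. Call a
set $X\subseteq\RR^m$ \emph{small} if no two of its points differ by a non-zero
integral vector.

\begin{lemma}\label{lem:rank}
Let $v$ be a vertex of $\Ptop_I$ with support $S$, let a template on $S$ be given,
and let $X\subseteq\RR^m$ be small. Then at most $\rank\Gamma$ indices $\alpha$
satisfy $A[S]z_\alpha\in X$. In other words, $\Pr[A[S]z\in X]$ is at most the
reciprocal of the yield.
\end{lemma}
\begin{proof}
Let $\alpha\ne\beta$ be two such indices with $\Gamma_{\alpha\beta}\ne0$, and put
$x=z_\alpha-z_\beta$. The vector $A[S]x$ is integral and is a difference of two
points of $X$, so it is zero. Lemma~\ref{lem:order} gives
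$c^\top z_\alpha>c^\top z_\beta$. If we sort the indices in question by
$c^\top z_\alpha$, the principal submatrix of $\Gamma$ on them is therefore
triangular with ones on the diagonal.
\end{proof}

\begin{lemma}\label{lem:product}
Given templates on disjoint sets $S$ and $S'$, there is a template on $S\cup S'$
whose yield is the product of the two yields and whose random point consists of
independent random points of the two templates.
\end{lemma}
\begin{proof}
Take all points $(z_\alpha,z'_{\alpha'})$ and the Kronecker product
$\Gamma\otimes\Gamma'$. A non-zero entry off its diagonal is a product of two
non-zero entries, at least one of which is off the diagonal. Hence the condition
of Definition~\ref{def:template} holds. Both size and rank are multiplicative.
\end{proof}

\section{The Knapsack Polytope}\label{sec:knapsack}
We begin with a single constraint $A=a^\top$, where $a\in\ZZ^n$ may have entries
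of both signs and $\Delta=\lVert a\rVert_\infty$. For a random point $z$ of the
hypercube on $S$, the value $a[S]^\top z$ has standard deviation up to
$\Delta\sqrt s/2$. This is the origin of the factor $\sqrt s$ in the known bounds.
By Lemma~\ref{lem:rank}, we may use any other template of about the same yield,
and we look for one that is more concentrated.

\subsection{Characterizing the Vertices}
If $k$ items have nearly the same size, the factor $\sqrt k$ can be replaced by a
logarithm. The following statement is the case $m=1$ of
Theorem~\ref{thm:template}, which is proved in Section~\ref{sec:templates}.

\begin{theorem}\label{thm:template1}
Let the entries of $u\in\QQ^k$ be non-zero, of the same sign, and of absolute
value at most $1$. Suppose that the numbers $\sqrt{|u[i]|}$ differ pairwise by at
most $1/\sqrt k$. For every $0<\epsilon\le\frac12$, there is a template on
$\{1,\dots,k\}$ with yield at least $(1-\epsilon)2^k$ and
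$\sd(u^\top z)\le5+\ln(k^2/\epsilon)$.
\end{theorem}

Any $s$ items can be split into $O(s^{1/3})$ groups of this kind, and the
variances of the groups add up.

\begin{theorem}\label{thm:knapsack}
Every vertex $v$ of the integer hull of the knapsack polytope with $|\supp(v)|=s$
satisfies
\[
  2^s\le100\,\Delta\,s^{1/6}\,(2+\ln s).
\]
\end{theorem}
\begin{proof}
Let $S=\supp(v)$ and $q=\lceil s^{1/3}\rceil$. Put $u[i]=a[i]/\Delta$ for
$i\in S$. These numbers are non-zero by Lemma~\ref{lem:order}.

\step{Form the groups:} Cut $(0,1]$ into $q$ intervals of length $1/q$. Classify
the indices $i\in S$ by the sign of $u[i]$ and by the interval that contains
$\sqrt{|u[i]|}$. Split each of the at most $2q$ classes into groups of size $q^2$
and at most one smaller group. The number $N$ of groups is at most
$2q+s/q^2\le3q$. A group of size $k\le q^2$ satisfies the assumptions of
Theorem~\ref{thm:template1}, since $1/q\le1/\sqrt k$.

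\step{Construct the template:} Apply Theorem~\ref{thm:template1} with
$\epsilon=1/(2s)$ to every group and combine the results by
Lemma~\ref{lem:product}. As $N\le s$, we obtain a template on $S$ with yield at
least $(1-\epsilon)^N2^s\ge2^{s-1}$. We have $5+\ln(k^2/\epsilon)\le6+3\ln s$ for
every group, so independence gives
\[
  \sd(a[S]^\top z)\le\sigma:=\Delta\sqrt{3q}\,(6+3\ln s).
\]

\step{Compare yield and spread:} By Chebyshev's inequality, $a[S]^\top z$ lies in
a fixed interval of length $4\sigma$ with probability at least $\frac34$. This
interval is covered by at most $4\sigma+1\le5\sigma$ half-open unit intervals,
each of which is small. Lemma~\ref{lem:rank} gives
$\frac34\le5\sigma\cdot2^{1-s}$, that is, $2^s\le\frac{40}3\sigma$. The claim
follows from $q\le2s^{1/3}$ and $40\sqrt6<100$.
\end{proof}

To solve this inequality for $s$, note that $s^{1/6}(2+\ln s)=O(2^{s/2})$. Hence
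$s\le2\log\Delta+O(1)$, and we can insert this on the right-hand side.

\begin{corollary}
For $\Delta\ge16$, every vertex $v$ of the integer hull of the knapsack polytope
satisfies
\[
  |\supp(v)|\le\log\Delta+\tfrac16\log\log\Delta+\log\log\log\Delta+O(1).
\]
\end{corollary}

\subsection{Items of Nearly Equal Size}
Our construction also gives an inequality without error terms. We prove it at the
end of Section~\ref{sec:templates}.

\begin{proposition}\label{prop:equal}
Let $v$ be a vertex of the integer hull of the knapsack polytope with support $S$
of size $s\ge2$. Suppose that $a_{\min}=\min_{i\in S}a[i]$ is positive. Then
\[
  (2a_{\min})^{s-1}\le\prod_{i\in S}a[i].
\]
\end{proposition}

If $a[i]\le(1+C/s)\,a_{\min}$ for all $i\in S$, this gives $2^{s-1}\le e^C\Delta$.
For such vertices, no $\log\log$ term is needed.

\section{Handling General Polytopes}\label{sec:general}
For $m$ constraints, the columns of a group have to agree approximately both in
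length and in direction. We call non-zero vectors $u_1,\dots,u_k\in\QQ^m$ with
norms $\ell_i=\lVert u_i\rVert_\infty\le1$ \emph{close} if
\begin{equation}\label{eq:close}
  \bigl|\sqrt{\ell_i}-\sqrt{\ell_j}\bigr|\le\frac1{\sqrt k}
  \qquad\text{and}\qquad
  \Bigl\lVert\frac{u_i}{\ell_i}-\frac{u_j}{\ell_j}\Bigr\rVert_\infty\le\frac1k
  \qquad\text{for all }i,j .
\end{equation}
For $m=1$, the second condition says that all signs agree.

\subsection{Characterizing the Vertices}
The next theorem is our main tool. We postpone its proof to
Section~\ref{sec:templates}.

\begin{theorem}\label{thm:template}
Let $U$ be an $m\times k$ matrix whose columns are close, and let
$0<\epsilon\le\frac12$. There is a template on the column indices of $U$ with
yield at least $(1-\epsilon)2^k$ such that every entry of $Uz$ has standard
deviation at most $5+\ln(k^2/\epsilon)$.
\end{theorem}

\begin{theorem}\label{thm:general}
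Let $A\in\ZZ^{m\times n}$ have rank $m$, and let $D$ be the largest absolute value
of an $m\times m$ minor of $A$. Every vertex $v$ of $\Ptop_I$ with $|\supp(v)|=s$
satisfies
\[
  2^s\le c_m\,D\,s^{\gamma_m}\,(2+\ln s)^m,
  \qquad \gamma_m=\frac m2-\frac m{2m+1},
\]
where $c_m=2^{O(m^2)}$ depends only on $m$.
\end{theorem}
\begin{proof}
Let $S=\supp(v)$ and $q=\lceil s^{1/(2m+1)}\rceil$. Choose an $m\times m$
submatrix $B$ of $A$ with $|\det B|=D$, and put $U=B^{-1}A[S]$. By Cramer's rule,
the columns $u_i$ of $U$ satisfy $\ell_i=\lVert u_i\rVert_\infty\le1$. They are
non-zero by Lemma~\ref{lem:order}.

\step{Form the groups:} Cut $(0,1]$ into $q$ intervals of length $1/q$. Cut each
of the $2m$ facets of $[-1,1]^m$ into $(2q^2)^{m-1}$ cubes of side length $1/q^2$.
Classify $i\in S$ by an interval containing $\sqrt{\ell_i}$ and a cube containing
$u_i/\ell_i$. Split every class into groups of size $q^2$ and at most one smaller
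group. The columns of each group are close. As $s\le q^{2m+1}$, the number of
groups is
\[
  N\le m2^mq^{2m-1}+s/q^2\le(m2^m+1)\,q^{2m-1}.
\]

\step{Construct the template:} Apply Theorem~\ref{thm:template} with
$\epsilon=1/(2s)$ to every group and take the product. As in
Theorem~\ref{thm:knapsack}, the yield is at least $2^{s-1}$, and every entry of
$Uz$ has standard deviation at most $\sigma:=\sqrt N(6+3\ln s)$.

\step{Cover the typical values:} By Markov's inequality, $Uz$ lies within
Euclidean distance $\sqrt{2m}\,\sigma$ of its mean with probability at least
$\frac12$. The cubes $y+[0,1)^m$ with $y\in\ZZ^m$ that meet this ball lie in a
ball of radius $\sqrt m(\sqrt2\sigma+1)$. The unit ball has volume at most
$(2\pi e/m)^{m/2}$ and $\sigma\ge6$, so the number of these cubes is at most
\[
  \bigl(\sqrt{2\pi e}\,(\sqrt2\sigma+1)\bigr)^m\le(7\sigma)^m .
\]
The image of such a cube under $B$ is a fundamental domain of the lattice
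$B\ZZ^m$. It thus contains exactly $D$ points of every coset of $\ZZ^m$ and is a
union of $D$ small sets.

\step{Compare yield and spread:} We have found at most $D(7\sigma)^m$ small sets
whose union contains $A[S]z=BUz$ with probability at least $\frac12$.
Lemma~\ref{lem:rank} gives $2^s\le4D(7\sigma)^m$. Finally, $q\le2s^{1/(2m+1)}$
implies $N^{m/2}\le2^{O(m^2)}s^{\gamma_m}$, because
$\gamma_m=\frac m2\cdot\frac{2m-1}{2m+1}$.
\end{proof}

As before, the theorem first gives $s\le2\log D+O_m(1)$, which we insert on the
right-hand side. For the second bound below, we do the same after replacing $D$ by
$(\sqrt m\Delta)^m$.

\begin{corollary}
Every vertex $v$ of $\Ptop_I$ satisfies
\begin{align*}
  |\supp(v)|&\le\log D+\gamma_m\log\log D+m\log\log\log D+O_m(1)
    &&\text{if }D\ge16,\\
  |\supp(v)|&\le m\log\Delta+\gamma_m\log\log\Delta+m\log\log\log\Delta+O_m(1)
    &&\text{if }\Delta\ge16 .
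\end{align*}
\end{corollary}

\subsection{A Lower Bound for General Polytopes}
The lower bound $m\log\Delta+m$ of~\cite{BJK} uses a block diagonal matrix and
does not show whether the factor $\sqrt m$ in the upper bounds is needed. We show
that it is. The doubling step below is borrowed from the theory of coin-weighing
matrices, see Cantor and Mills~\cite{CM} and Lindstr\"om~\cite{Lind}.

\begin{theorem}\label{thm:lower}
For all positive integers $m$ and $\Delta$, there is a system with $m$ constraints
and $\lVert A\rVert_\infty\le\Delta$ whose integer hull has a vertex $v$ with
\[
  |\supp(v)|\ge m\lfloor\log\Delta\rfloor+\frac m2\log m\ge m\log(\sqrt m\Delta)-m .
\]
If $m$ and $\Delta$ are powers of two, we can achieve
$|\supp(v)|=m\log(\sqrt m\Delta)+m$.
\end{theorem}
\begin{proof}
Call a sequence of integral vectors \emph{growing} if none of them is an integral
combination of the earlier ones. Suppose that the columns of $A$ form a growing
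sequence, and let $b=A\one$. If $x\ne\one$ is a feasible solution, then the last
non-zero entry of $x-\one$ cannot be $-1$, so it is positive. Hence $\one$ is the
lexicographically smallest feasible solution, reading from the last entry, and is
a vertex of $\Ptop_I$. It remains to construct long growing sequences.

\step{Double the dimension:} If $g_1,\dots,g_t\in\{-1,0,1\}^m$ is growing, then so
is the sequence
\[
  (g_1,g_1),\dots,(g_t,g_t),\quad(g_1,-g_1),\dots,(g_t,-g_t),\quad
  (e_1,0),\dots,(e_m,0)
\]
in $\{-1,0,1\}^{2m}$. This is clear for the first block. For the second block,
apply the map $(x,y)\mapsto x-y$. For the third, apply the same map modulo $2$.
Starting from $g_1=1$, we obtain a growing sequence of length $m+\frac m2\log m$
whenever $m$ is a power of two.

\step{General $m$:} Write $m=m_1+m_2+\cdots$ with powers of two $m_1>m_2>\cdots$,
and place the corresponding sequences in disjoint sets of coordinates. For
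$m'=m-m_1<m_1$, the bound $1$ on the binary entropy gives
$m\log m\le m_1\log m_1+m'\log m'+2m_1$. By induction,
$\sum_jm_j\log m_j\ge m\log m-2m$. Our sequence thus has length at least
$\frac m2\log m$.

\step{General $\Delta$:} Let $f=\lfloor\log\Delta\rfloor$. Multiply all vectors by
$2^f$ and append $2^je_1,\dots,2^je_m$ for $j=f-1,\dots,0$. The $i$-th entry of
every vector before $2^je_i$ is divisible by $2^{j+1}$. So the sequence is still
growing, and it has $mf$ additional members.
\end{proof}

\section{Concentration of Measure for Templates}\label{sec:templates}
It remains to prove Theorem~\ref{thm:template} and Proposition~\ref{prop:equal}.
The hypercube template can be read as follows. Its points are the exponents of the
monomials that are non-zero modulo $(y_1^2,\dots,y_k^2)$, and its matrix has rank
one because a monomial is a section of a line bundle. We replace the line bundle
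by a bundle of large rank whose relevant sections occur in very few degrees.

Apart from Fact~\ref{fact:bott}, we use only standard facts about the cohomology
of projective space, including Serre duality~\cite[Chapter~III]{Hartshorne}.
Throughout this section, $k=d+1\ge2$, the coordinates are numbered $0,\dots,d$,
and $R=\CC[y_0,\dots,y_d]$. We write $|\mu|$ for the sum of the entries of
$\mu\in\ZZ^k$, and $h^j$ for the dimension of $H^j(\PP^d,\cdot)$.

\subsection{The Bundle}
Fix an integer $\rho\ge1$. Let $Q$ be the quotient bundle of rank $d$ on $\PP^d$,
that is, the cokernel of $(y_0,\dots,y_d)\colon\OO(-1)\to\OO^k$. Let
\[
  E=\mathsf S_\lambda Q\otimes\OO(-1),\qquad\lambda=(\rho-1)\cdot(d-1,d-2,\dots,0),
\]
where $\mathsf S_\lambda$ is the Schur functor, and let $r$ be the rank of $E$.
Bott's theorem and Weyl's dimension formula give the cohomology of $E$.

\begin{fact}[{\cite{Bott}; see \cite[Section~5]{ESW} and
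\cite[Section~6]{ESch}}]\label{fact:bott}
Let $t\in\ZZ$ and $0\le j\le d$. If exactly $j$ of the numbers
$t,t+\rho,\dots,t+(d-1)\rho$ are negative, then
\[
  h^j(E(t))=\frac r{d!}\prod_{i=0}^{d-1}|t+i\rho| .
\]
Otherwise, $h^j(E(t))=0$.
\end{fact}

Let $M=\bigoplus_tM_t$ with $M_t=H^0(E(t))$. This is an $R$-module of rank $r$,
and $M_t=0$ for $t\le0$. As $E$ is equivariant under the scaling of the variables,
$M$ is $\ZZ^k$-graded with $\deg y_i=e_i$. We shift this grading so that the
elements of degree $\mu$ lie in $M_{|\mu|}$.

On the chart $y_0\ne0$, the last $d$ unit vectors form a frame of $Q$. Hence
\begin{equation}\label{eq:chart}
  M[y_0^{-1}]\cong V\otimes R[y_0^{-1}]
\end{equation}
as graded modules, where $V$ is a graded vector space of dimension $r$. Up to sign
and a common shift, the degrees of a homogeneous basis of $V$ are the exponent
vectors, with multiplicity, of the Schur polynomial
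\begin{equation}\label{eq:schur}
  s_\lambda(x_1,\dots,x_d)
  =\frac{\det\bigl(x_i^{\rho(d-j)}\bigr)}{\det\bigl(x_i^{d-j}\bigr)}
  =\prod_{1\le i<j\le d}\ \sum_{l=0}^{\rho-1}x_i^{\,l}x_j^{\,\rho-1-l}.
\end{equation}

\subsection{The Rank of a Pairing}
Fix positive integers $w_0,\dots,w_d$. Put $W=\prod_iw_i$ and $\tau=|w|-k$, let
$\qq=(y_0^{w_0},\dots,y_d^{w_d})$, and write $w(J)=\sum_{i\in J}w_i$. For
$f\in M_t$ and $g\in\Hom(E(t),\OO(\tau))$, the section $g(f)$ is a form of degree
$\tau$. Define
\[
  \langle f,g\rangle=\text{the coefficient of }y^{w-\one}\text{ in }g(f),
\]
and let $\kappa_t$ be the rank of this bilinear form. The next lemma is a
quantitative form of Horrocks' principle that only intermediate cohomology
prevents a bundle from splitting~\cite{Horrocks}.

\begin{lemma}\label{lem:pairing}
The ranks $\kappa_t$ have the following properties.
\begin{enumerate}
\item[(a)] $\displaystyle\kappa_t\ge\dim(M/\qq M)_t
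  -\sum_{j=1}^{d-1}\ \sum_{|J|=j+1}h^{j}\bigl(E(t-w(J))\bigr)$, where $J$ ranges
  over subsets of $\{0,\dots,d\}$.
\item[(b)] $\kappa_t=0$ unless $0<t<|w|-(k-2)\rho$.
\item[(c)] $\sum_t\kappa_t\ge r\,(W-k^2\rho^k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The forms $y_i^{w_i}$ have no common zero on $\PP^d$. Their Koszul complex, with
terms $K_j=\bigoplus_{|J|=j}\OO(-w(J))$, is thus exact. It splits into short exact
sequences of vector bundles
\[
  0\to Z_j\to K_j\to Z_{j-1}\to0\qquad(j=1,\dots,d)
\]
with $Z_0=\OO$ and $Z_d=K_k=\OO(-|w|)$. For a vector bundle $F$, we obtain
connecting maps
\begin{equation}\label{eq:connect}
  H^{j-1}(F\otimes Z_{j-1})\to H^j(F\otimes Z_j)\qquad(j=1,\dots,d),
\end{equation}
and the kernel of the $j$-th map is the image of $H^{j-1}(F\otimes K_j)$. Their
composition $\partial_F\colon H^0(F)\to H^d(F(-|w|))$ is natural in $F$.

\step{Identify the pairing:} Take $F=\OO(\tau)$. Line bundles have no cohomology
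in degrees $1,\dots,d-1$, so the maps \eqref{eq:connect} with $j\ge2$ are
injective. Hence the kernel of $\partial_{\OO(\tau)}$ consists of the forms of
degree $\tau$ in $\qq$. It is spanned by all monomials of this degree other than
$y^{w-\one}$. The target is $H^d(\OO(-k))\cong\CC$, and with a suitable choice of
this isomorphism, $\partial_{\OO(\tau)}$ extracts the coefficient of $y^{w-\one}$.
By naturality,
\[
  \langle f,g\rangle=g_*\bigl(\partial_{E(t)}f\bigr).
\]
By Serre duality, the maps $g_*$ with
$g\in\Hom(E(t),\OO(\tau))=\Hom(E(t-|w|),\OO(-k))$ are exactly the linear forms on
$H^d(E(t-|w|))$. Therefore $\kappa_t=\rank\partial_{E(t)}$.

\step{Proof of (a) and (b):} For $F=E(t)$, the first map in \eqref{eq:connect} has
rank $\dim(M/\qq M)_t$. Composing with the $(j+1)$-st map lowers the rank by at
most $h^j(E(t)\otimes K_{j+1})$. This is (a). If $\kappa_t\ne0$, then both
$H^0(E(t))$ and $H^d(E(t-|w|))$ are non-zero. By Fact~\ref{fact:bott}, this
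requires $t>0$ and $t-|w|+(d-1)\rho<0$, which is (b).

\step{Proof of (c):} The ring $R$ is free of rank $W$ over
$\CC[y_0^{w_0},\dots,y_d^{w_d}]$, so $M$ has rank $rW$ over this subring. By the
graded Nakayama lemma, a homogeneous basis of $M/\qq M$ lifts to a set of
generators of $M$ over the subring. Hence $\dim M/\qq M\ge rW$.

Let $1\le j\le d-1$. By Fact~\ref{fact:bott}, $h^j(E(t))$ is non-zero only if
$-j\rho<t<-(j-1)\rho$. For these at most $\rho$ values of $t$, we have
$\prod_i|t+i\rho|\le\rho^d\,j!\,(d-j)!$. Thus
\[
  \sum_t\ \sum_{|J|=j+1}h^j\bigl(E(t-w(J))\bigr)
  \le\binom k{j+1}\cdot\rho\cdot\frac{r\rho^d}{\binom dj}
  =\frac k{j+1}\,r\rho^k .
\]
Summing (a) over all $t$ now gives (c).
\end{proof}

Parts (b) and (c) explain the method. If $\rho$ is slightly below the geometric
mean of the $w_i$, then almost the full rank $rW$ survives. At the same time, this
rank is confined to a range of degrees that is short when the arithmetic mean of
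the $w_i$ is close to their geometric mean.

\subsection{From the Pairing to a Template}

\begin{lemma}\label{lem:construct}
Let $w_i=2p_i$ with positive integers $p_i$, and suppose that
$\nu=\sum_t\kappa_t$ is positive. There are $\mu_1,\dots,\mu_\nu\in\ZZ^k$ and a
template with the points $z_\alpha=(\mu_\alpha[i]/p_i)_{i=0,\dots,d}$ such that
the following hold.
\begin{enumerate}
\item[(a)] For every $t$, exactly $\kappa_t$ indices $\alpha$ satisfy
  $|\mu_\alpha|=t$.
\item[(b)] $\rank\Gamma\le r\prod_ip_i$.
\item[(c)] If $\nu\ge rW/2$ and $\alpha$ is uniformly random, then every
  $\xi\in\RR^k$ with $\xi[0]=0$ satisfies
  \[
    \Var(\xi^\top\mu_\alpha)\le\frac16\sum_{i=1}^d(d\rho^2+w_i^2)\,\xi[i]^2 .
  \]
\end{enumerate}
\end{lemma}
\begin{proof}
Every $g\in\Hom(E(t),\OO(\tau))$ induces an $R$-linear map $M\to R$. By
equivariance, it is a sum of such maps that are homogeneous for the
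$\ZZ^k$-grading. An element $f$ of degree $\mu$ pairs non-trivially only with maps
of degree $w-\one-\mu$. We choose maximal dual families in each degree. This gives
$f_\alpha\in M$ of degree $\mu_\alpha$ and $g_\alpha$ of degree
$w-\one-\mu_\alpha$, for $\alpha=1,\dots,\nu$, such that (a) holds and
$\langle f_\alpha,g_\beta\rangle=\delta_{\alpha\beta}$ whenever
$\mu_\alpha=\mu_\beta$. By homogeneity,
\begin{equation}\label{eq:monomial}
  g_\beta(f_\alpha)=\Phi_{\alpha\beta}\cdot y^{\,w-\one+\mu_\alpha-\mu_\beta}
\end{equation}
for some $\Phi_{\alpha\beta}\in\CC$, which is zero if the exponent has a negative
entry. Evaluating \eqref{eq:monomial} at $y=\one$ shows that $\Phi$ is a matrix of
pairings between vectors in one fiber of $E$ and linear forms on that fiber. Hence
$\rank\Phi\le r$.

\step{Define the matrix:} Let $\Gamma_{\alpha\beta}=\Phi_{\alpha\beta}$ if
$z_\alpha-z_\beta$ is integral, and $\Gamma_{\alpha\beta}=0$ otherwise. The
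diagonal entries are $1$. If $\alpha\ne\beta$ and $\Gamma_{\alpha\beta}\ne0$, then
$\mu_\alpha\ne\mu_\beta$ and $\mu_\alpha-\mu_\beta\ge\one-2p$. So
$z_\alpha-z_\beta$ is a non-zero integral vector whose entries exceed $-2$, and we
have a template. The matrix $\Gamma$ is block diagonal, with one block for each
residue class of $\mu_\alpha$ modulo $(p_0,\dots,p_d)$. Every block is a principal
submatrix of $\Phi$. This proves (b).

\step{Compare with a product distribution:} Let
$\bar R=R/(y_0^{w_0}-1,y_1^{w_1},\dots,y_d^{w_d})$. It has the basis of monomials
$y^u$ with $0\le u\le w-\one$, and it is graded by the coordinates $1,\dots,d$ of
the degree. As $y_0$ is a unit in $\bar R$, \eqref{eq:chart} shows that
$\bar M=M\otimes_R\bar R$ is isomorphic to $V\otimes\bar R$ and has dimension $rW$.

Let $\psi\colon\bar R\to\CC$ extract the coefficient of $y^{w-\one}$. Each
$\psi\circ g_\beta$ is a linear form on $\bar M$. By \eqref{eq:monomial}, its
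value on $f_\alpha$ is $\Phi_{\alpha\beta}$ if $\mu_\alpha-\mu_\beta$ is a
non-negative integral multiple of $w_0e_0$, and zero otherwise. When the indices
are sorted by $\mu_\alpha[0]$, these values form a triangular matrix with ones on
the diagonal. So the images of the $f_\alpha$ in $\bar M$ are linearly
independent. Consequently, each vector in $\ZZ^d$ occurs among the
$(\mu_\alpha[1],\dots,\mu_\alpha[d])$ at most as often as among the degrees of a
homogeneous basis of $\bar M$.

\step{Bound the variance:} Let $Y$ be the degree of a uniformly random element of
such a basis. If $\nu\ge rW/2$, the previous step gives
\[
  \Var(\xi^\top\mu_\alpha)\le\Exp\bigl[(\xi^\top\mu_\alpha-\Exp[\xi^\top Y])^2\bigr]
  \le2\Var(\xi^\top Y).
\]
By \eqref{eq:schur}, $Y$ is distributed as a constant plus
$\sum_iX_ie_i\pm\sum_{i<j}X_{ij}(e_i-e_j)$. Here all variables are independent,
$X_i$ is uniform on $\{0,\dots,w_i-1\}$, and $X_{ij}$ is uniform on
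$\{0,\dots,\rho-1\}$. Therefore
\[
  \Var(\xi^\top Y)\le\frac1{12}\sum_{i=1}^dw_i^2\,\xi[i]^2
  +\frac{\rho^2}{12}\sum_{1\le i<j\le d}(\xi[i]-\xi[j])^2 .
\]
The last sum is at most $d\sum_i\xi[i]^2$, and (c) follows.
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
For $k=1$, take the hypercube. Now let $k\ge2$, let $u_0,\dots,u_d$ be the columns
of $U$, and put $\ell_i=\lVert u_i\rVert_\infty$, $\hat u_i=u_i/\ell_i$ and
$\Lambda=\ln(k^2/\epsilon)$. Choose a positive integer $K$ such that all
$p_i=K\ell_i$ are integral, and set
\[
  w_i=2p_i,\qquad G=W^{1/k},\qquad\rho=\bigl\lfloor Ge^{-\Lambda/k}\bigr\rfloor .
\]
We take $K$ so large that $\rho\ge1$ and $G\ge k$. Note that $\rho$, $G$ and all
$w_i$ are at most $2K$. We use the template of Lemma~\ref{lem:construct}.

\step{Analyze the yield:} We have $k^2\rho^k\le\epsilon W$, so
Lemma~\ref{lem:pairing}(c) gives $\nu\ge(1-\epsilon)rW$. By
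Lemma~\ref{lem:construct}(b), the yield is at least
$(1-\epsilon)W/\prod_ip_i=(1-\epsilon)2^k$.

\step{Split the random point:} Since $u_i/p_i=\hat u_i/K$, we have
\begin{equation}\label{eq:split}
  Uz_\alpha=\frac{|\mu_\alpha|}K\,\hat u_0
  +\frac1K\sum_{i=1}^d\mu_\alpha[i]\,(\hat u_i-\hat u_0).
\end{equation}
We bound the standard deviation of an entry of each summand separately.

\step{Analyze the first summand:} Let $\ell_A$ and $\ell_G$ be the arithmetic and
the geometric mean of the $\ell_i$. Let $x^2$ and $y^2$ be the smallest and the
largest of the $\ell_i$, with $0<x\le y$. From $(\ell_i-x^2)(y^2-\ell_i)\ge0$ we
get $\ell_i+x^2y^2/\ell_i\le x^2+y^2$. Averaging over $i$ and applying the AM--GM
inequality to the $1/\ell_i$ gives $\ell_A+x^2y^2/\ell_G\le x^2+y^2$. As
$x^2y^2/\ell_G\ge2xy-\ell_G$, we conclude from \eqref{eq:close} that
\[
  \ell_A-\ell_G\le(y-x)^2\le1/k .
\]
Hence $|w|-kG=2Kk(\ell_A-\ell_G)\le2K$. Moreover,
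$k\rho\ge kG(1-\Lambda/k)-k\ge kG-G\Lambda-G$. By Lemma~\ref{lem:pairing}(b), all
$|\mu_\alpha|$ lie in an interval of length
\[
  |w|-(k-2)\rho\le(|w|-kG)+G\Lambda+3G\le2K(4+\Lambda).
\]
The standard deviation of a random variable is at most half the length of its
range, and $\lVert\hat u_0\rVert_\infty=1$. So every entry of the first summand in
\eqref{eq:split} has standard deviation at most $4+\Lambda$.

\step{Analyze the second summand:} By \eqref{eq:close}, each of its entries has
the form $\xi^\top\mu_\alpha$ with $\xi[0]=0$ and $|\xi[i]|\le1/(kK)$. As
$\epsilon\le\frac12$, Lemma~\ref{lem:construct}(c) applies and bounds the variance
by
\[
  \frac16\cdot d\cdot(d+1)(2K)^2\cdot\frac1{(kK)^2}\le1 .
\]
By the triangle inequality for standard deviations, every entry of $Uz$ has
standard deviation at most $5+\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
Let $k=s$, let $p_0,\dots,p_d$ be the entries of $a[S]$, and put $w_i=2p_i$ and
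$\rho=2a_{\min}$. We apply Lemma~\ref{lem:pairing}(a) with $t=\rho$. Since
$\rho-w_i\le0$ for all $i$, the module $\qq M$ vanishes in this degree. Hence
$\dim(M/\qq M)_\rho=h^0(E(\rho))=r\rho^d$ by Fact~\ref{fact:bott}. If $|J|=j+1$
with $1\le j\le d-1$, then $\rho-w(J)\le-j\rho$, so $h^j(E(\rho-w(J)))=0$. Thus
$\kappa_\rho\ge r\rho^{s-1}$.

In the template of Lemma~\ref{lem:construct}, we have
$a[S]^\top z_\alpha=|\mu_\alpha|$, so $\kappa_\rho$ of its points are mapped to
the single value $\rho$. Lemma~\ref{lem:rank} and Lemma~\ref{lem:construct}(b)
give $r\rho^{s-1}\le r\prod_{i\in S}a[i]$.
\end{proof}

\end{document}
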